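\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ces}{\mathcal C}
\newcommand{\cx}{[\mathcal C,X]}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\linf}{L^\infty}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[The Dunford-Pettis property]
{The Dunford-Pettis property: K\"othe-Bochner spaces and abstract Ces\`aro spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bourgain proved in 1981 that $C(S;L^1)$ and $L^1(\mu;C(S))$ have the Dunford-Pettis property.
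We show that nothing is required of the outer space except the property itself: if $E$ is any
Banach function space with the Dunford-Pettis property and $Y$ is an $\mathcal L_1$-space or an
$\mathcal L_\infty$-space, then the K\"othe-Bochner space $E(Y)$ has the Dunford-Pettis property.
It follows that all the iterated spaces $C(L^1(C(\cdots)))$, and all their duals, have the
property. The proof rests on Riesz products. These also yield the property for $L^1(m)$ whenever
the vector measure $m$ has a completely continuous integration operator, whatever its variation.
As an application, for every rearrangement invariant space $X$ the Dunford-Pettis property of the
Ces\`aro space $\cx$ is reduced to that of a sequence lattice. For weakly sequentially complete
$X$ it is equivalent to the positive Schur property of $X$, and also to the complete continuity of
$\ces\colon\cx\to X$.
\end{abstract}

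\maketitle


\section*{Introduction}


A Banach space has the \textit{Dunford-Pettis property} (DPP) if every weakly compact operator
defined on it is completely continuous. The classical examples are $L^1(\mu)$ and $C(S)$, for $S$
compact; see the surveys \cite{diestel}, \cite{castillo-gonzalez}. Among the questions studied by
Curbera and Ricker in \cite{curbera-ricker} is that of deciding when the abstract Ces\`aro space
\begin{equation*}
\cx:=\big\{f:\ces(|f|)\in X\big\},\qquad \ces(f)(x):=\frac1x\int_0^x f(t)\,dt,
\end{equation*}
has the DPP, where $X$ is a rearrangement invariant (r.i.) space on $[0,1]$. They showed that it
does for Lorentz spaces $\Lambda(\varphi)$ with non-trivial indices, and that it does not for
reflexive $X$ with upper Boyd index less than one. The case $X=L^p$ is due to Astashkin and
Maligranda, \cite{astashkin-maligranda}, and further classes of spaces were treated by Astashkin,
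Le\'snik and Maligranda, \cite{alm}. Now, $\cx$ is always isomorphic to a K\"othe-Bochner space
$E(L^1)$ over a sequence lattice $E$, and $E$ may be far from classical. So, the general question
leads to an older one: when does the DPP pass to spaces of vector-valued functions?

Talagrand, \cite{talagrand1}, showed that neither $C(S;Y)$ nor $L^1(\mu;Y)$ need inherit the DPP
from $Y$. The fundamental positive result is due to Bourgain, \cite{bourgain2}: the spaces
$C(S;L^1)$ and $L^1(\mu;C(S))$, and their duals, have the DPP. Other admissible spaces $Y$ were
found by Andrews, \cite{andrews}, Cilia, \cite{cilia}, and Randrianantoanina,
\cite{randrianantoanina}; in these results the outer space is again $L^1(\mu)$ or $C(S)$.
Bourgain's theorem does not say whether the construction can be repeated, that is, whether all of
the spaces
\begin{equation}\label{iterates}
C,\quad L^1(C),\quad C(L^1(C)),\quad L^1(C(L^1(C))),\quad\dots
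\end{equation}
have the DPP. To the best of our knowledge this question, which goes back to \cite{bourgain2}, has
remained open, even for the sequence space $\ell^\infty(\ell^1(\ell^\infty))$.

Our main result allows the outer space to be arbitrary. In Theorem \ref{main} it is proved, for
\textit{every} Banach function space $E$ and every $\mathcal L_1$-space or
$\mathcal L_\infty$-space $Y\ne\{0\}$, that
\begin{equation*}
E(Y)\text{ has the DPP}\iff E\text{ has the DPP}.
\end{equation*}
Neither absolute continuity of the norm nor the Fatou property is assumed of $E$. This generality
allows the theorem to be applied to its own conclusion, with new spaces being inserted on the
\textit{inside}. In this way the question concerning \eqref{iterates} is answered affirmatively,
for these spaces and for their duals of all orders; see Theorem \ref{iterated}.

The proof separates the pairing of two weakly null sequences, one in $E(Y)$ and one in $E(Y)^*$,
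into three parts. One part is carried by disjoint subsets of the underlying measure space and a
second involves only finitely many directions in each fibre. Both vanish because $E$ has the DPP.
If the remaining part did not vanish, then it would generate martingale differences along the
fibres. The corresponding Riesz products have integral one on each fibre. Hence, they remain
bounded whatever the norm of $E$ may be, and this is incompatible with weak convergence to zero.

We now describe the individual sections.

Section 1 fixes the notation and records the known results that are used.

Section 2 is purely measure theoretic. It contains the lemma on Riesz products and a criterion,
Proposition \ref{pairing}, for the pairing of two sequences to tend to zero. Earlier fibrewise
descriptions of weak compactness in $L^1(\mu;Y)$, to which Proposition \ref{fibre} is related in
spirit, are due to Bourgain, \cite{bourgain1}, and Talagrand, \cite{talagrand2}.

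The main theorem is established in Section 3 and the iterated spaces are treated in Section 4.

Section 5 concerns the space $L^1(m)$ of a vector measure $m$. Curbera, \cite[Theorem 4]{curbera},
proved that $L^1(m)$ has the DPP if $m$ takes its values in a Schur space and has $\sigma$-finite
variation. Theorem \ref{vm} removes the restriction on the variation, and requires only that the
integration operator be completely continuous.

In Section 6 we return to $\cx$. For every r.i.\ space $X$ its DPP is shown to be equivalent to
that of an explicit sequence lattice (Theorem \ref{cesaro1}). For weakly sequentially complete $X$
we obtain a criterion in terms of $X$ alone, namely, the positive Schur property
(Theorem \ref{cesaro2}). Example \ref{ex} shows that iterated spaces do occur as Ces\`aro spaces.


\section{Preliminaries}


All spaces are real. A Banach space $V$ has the DPP if and only if $\langle x_k,x_k^*\rangle\to0$
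whenever $(x_k)\subseteq V$ and $(x_k^*)\subseteq V^*$ are weakly null. In that case the same holds
if $\{x_k^*\}$ is merely relatively weakly compact. The DPP passes to complemented subspaces, to
finite direct sums, and from $V^*$ to $V$. If $V$ has the DPP and contains no copy of $\ell^1$,
then $V^*$ has the Schur property. For these facts see \cite{diestel}. A Banach lattice has the
\textit{positive Schur property} if its positive, weakly null sequences are norm null.

By Mazur's theorem, a sequence in a normed space is weakly null if and only if each of its
subsequences has convex combinations of arbitrarily small norm. For a finite measure $\nu$, the
relatively weakly compact subsets of $L^1(\nu)$ are the uniformly integrable ones (which are
understood to be bounded). We also need the following results.

\begin{itemize}
\item[(A)] \textit{Local reflexivity}, \cite{albiac-kalton}. Given finite dimensional subspaces
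$G\subseteq V^{**}$, $G'\subseteq V^*$ and $\eps>0$, there is an operator $A\colon G\to V$ with
$\|A\|\le1+\eps$ which is the identity on $G\cap V$ and satisfies
$\langle Ax,x^*\rangle=\langle x,x^*\rangle$ for $x\in G$, $x^*\in G'$.
\item[(B)] The bidual of an $\mathcal L_1$-space (resp.\ $\mathcal L_\infty$-space) is isomorphic
to a complemented subspace of some $L^1(\sigma)$ (resp.\ $C(S)$), \cite{lindenstrauss-rosenthal}.
Nothing else about these classes is used.
\item[(C)] \textit{Grothendieck's criterion}, \cite[Theorem 5.3.2]{albiac-kalton}, applied on the
Stone space of $\mu$. A bounded set $H$ of positive functionals on $\linf(\mu)$ is relatively
weakly compact if $\sup_{\gamma\in H}\gamma(\chi_{A_n})\to0$ for every sequence $(A_n)$ of
disjoint measurable sets.
\item[(D)] \textit{Simons' inequality}, \cite{simons}. Let $(\phi_k)$ be a uniformly bounded
sequence of real functions on a set $\cT$ such that $\sum_kc_k\phi_k$ attains its supremum whenever
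$c_k\ge0$ and $\sum_kc_k=1$. Then
$$
\inf\Big\{\sup_{\cT}\phi:\phi\in\operatorname{co}\{\phi_k\}\Big\}
\le\sup_{T\in\cT}\,\limsup_k\phi_k(T).
$$
\end{itemize}

A \textit{Banach function space} (B.f.s.) over a $\sigma$-finite measure space
$(\Omega,\Sigma,\mu)$ is a Banach space $E$ of classes of measurable functions such that $x\in E$
and $\|x\|\le\|x'\|$ whenever $x$ is measurable and $|x|\le|x'|$ for some $x'\in E$. For a Banach
space $Y$, the \textit{K\"othe-Bochner space} $E(Y)$ consists of the strongly measurable functions
$f\colon\Omega\to Y$ for which
$$
[f]:=\|f(\cdot)\|_Y
$$
belongs to $E$, with the norm $\|f\|:=\|[f]\|_E$. For each $f\in E(Y)$ and $\eps>0$ there is a
countably valued $f'$ with $[f-f']\le\eps[f]$. So, the countably valued functions are dense in
$E(Y)$.

Functionals on $E(Y)$ need not be given by functions. Nevertheless, for $g\in E(Y)^*$ we can set
\begin{equation*}
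\langle x,[g]\rangle:=\sup\big\{\langle f,g\rangle: f\in E(Y),\ [f]\le x\big\},\qquad 0\le x\in E.
\end{equation*}
This expression is additive in $x$, because any $f$ with $[f]\le x_1+x_2$ is the sum of the
functions $fx_i/(x_1+x_2)$, $i=1,2$. Here and below a quotient is taken to be zero where its
denominator vanishes. Thus $[g]$ extends to a positive element of $E^*$. The map $g\mapsto[g]$ is
subadditive and absolutely homogeneous, $\|[g]\|=\|g\|$, and
$|\langle f,g\rangle|\le\langle[f],[g]\rangle$.

Let $\cT$ denote the set of all linear maps $T\colon E(Y)\to E$ satisfying $|Tf|\le[f]$ for every
$f$. If $T\in\cT$ and $A\in\Sigma$, then $T(\chi_Af)$ vanishes off $A$ and
$T(\chi_{\Omega\setminus A}f)$ vanishes on $A$. Hence $T(af)=aTf$ for $a=\chi_A$, and so for all
$a\in\linf(\mu)$. Since $E$ is Dedekind complete, the Hahn-Banach-Kantorovich theorem,
\cite[Theorem 1.25]{aliprantis-burkinshaw}, shows that
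\begin{equation}\label{HBK}
\text{for each } f\in E(Y)\text{ there is } T\in\cT\text{ with } Tf=[f].
\end{equation}

\bigskip

Let $m$ be a $\sigma$-additive vector measure with values in a Banach space $Y$ and let $\mu$ be a
Rybakov control measure for $m$. The space $L^1(m)$ of $m$-integrable functions is a B.f.s.\ over
$\mu$ with absolutely continuous (a.c.) norm
\begin{equation}\label{norm-m}
\|f\|_{L^1(m)}:=\sup_{\|y^*\|\le1}\int|f|\,d|y^*m| .
\end{equation}
It contains $\linf(\mu)$ and its dual is a space of functions continuously included in $L^1(\mu)$;
see \cite[Ch.3]{okada-ricker-sanchez}. The integration operator is $I_m(f):=\int f\,dm$. The next
two facts can be found in \cite[Propositions 2.3, 2.4 and 2.6]{rodriguez}; the second is due to
Calabuig, Lajara, Rodr\'{\i}guez and S\'anchez-P\'erez, \cite[Theorem 5.8]{clrs}.

\begin{itemize}
\item[(E)] If $L^1(m)$ has the positive Schur property and $(f_k)$ is weakly null in $L^1(m)$, then
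for each $\eps>0$ there is $M$ such that every $f_k$ is within $\eps$, in $L^1(m)$, of a function
bounded by $M$.
\item[(F)] $I_m$ is completely continuous if and only if $L^1(m)$ has the positive Schur property
and the range of $m$ is relatively compact.
\end{itemize}

Lebesgue measure on $[0,1]$ is denoted by $\lambda$, and $\lambda_x$ and $x^*$ are the distribution
function and the decreasing rearrangement of a function $x$. As in \cite{curbera-ricker}, a r.i.\
space $X$ on $[0,1]$ is not assumed to have the Fatou property. If $x\in X$ and
$\lambda_y\le n\lambda_x$ for some $n\in\N$, then $y\in X$ and $\|y\|_X\le n\|x\|_X$. The norm of
$\cx$ is $\|\ces(|f|)\|_X$. Both $\ces$ and the Copson operator
$\ces^*(f)(x):=\int_x^1f(t)\,dt/t$ are bounded on $X$ when the Boyd indices of $X$ lie in $(0,1)$.
For r.i.\ spaces we refer to \cite{bennett-sharpley}, \cite{krein-petunin-semenov}.


\section{Riesz products and conditional expectations}


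Throughout this section $(K,\cF,\nu)$ is a finite measure space.

\begin{lem}\label{riesz}
Let $(v_k)$ be weakly null in $L^1(\nu)$ and $(h_k)$ be weak$^*$ null in $\linf(\nu)$, with
$|h_k|\le1$ and $\int h_kv_k\,d\nu\ge\delta>0$ for all $k$. Let $H\subseteq L^1(\nu)$ be a
non-empty, relatively norm compact set. Then there exist $k_1<k_2<\cdots$ such that the
non-negative functions $w_n:=\prod_{j=1}^n(1+h_{k_j})$ satisfy
\begin{equation}\label{rp}
\int w_nv_{k_j}\,d\nu>\frac\delta2\quad(1\le j\le n),
\qquad\sup_{\rho\in H}\Big|\int(w_n-1)\rho\,d\nu\Big|<1 .
\end{equation}
\end{lem}

\begin{proof}
The sequence $(h_kv_k)$ is uniformly integrable. Passing to a subsequence, we may assume that it
converges weakly in $L^1(\nu)$ to some $\psi$. Then $\int\psi\,d\nu\ge\delta$. We choose the
indices inductively so that both \eqref{rp} and $\int w_n\psi\,d\nu>\delta/2$ hold, beginning with
$w_0:=1$. Suppose that $w_n$ has been constructed. As $k\to\infty$ we have
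$$
\int w_n(1+h_k)\rho\,d\nu\longrightarrow\int w_n\rho\,d\nu,
$$
uniformly for $\rho$ in the relatively compact set $H\cup\{\psi,v_{k_1},\dots,v_{k_n}\}$. Moreover,
$$
\int w_n(1+h_k)v_k\,d\nu=\int w_nv_k\,d\nu+\int w_nh_kv_k\,d\nu
\longrightarrow\int w_n\psi\,d\nu>\frac\delta2 .
$$
So, any sufficiently large $k$ can be taken as $k_{n+1}$.
\end{proof}

Fix a sub-$\sigma$-algebra $\cF_0\subseteq\cF$, with conditional expectation $\Ex_0$. For a finite
partition $\cP\subseteq\cF$ of $K$, let $\Ex_\cP$ be the conditional expectation with respect to
the $\sigma$-algebra $\cF_0\vee\cP$ generated by $\cF_0$ and $\cP$. Thus,
\begin{equation}\label{EP}
\Ex_\cP v=\sum_{A\in\cP}\chi_A\,\frac{\Ex_0(\chi_Av)}{\Ex_0\chi_A},
\end{equation}
where $\Ex_0\chi_A>0$ a.e.\ on $A$. We equip $\linf(\nu)$ with the norm
\begin{equation*}
N(v):=\inf\Big\{\int b\,d\nu: b\text{ is $\cF_0$-measurable and }|v|\le b\Big\}.
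\end{equation*}
It dominates $\|v\|_1$ and should be thought of as the norm of $L^1(\linf)$, the outer variable
being the one determined by $\cF_0$.

\begin{pro}\label{fibre}
Let $(v_k)$ be weakly null in the normed space $(\linf(\nu),N)$. Then, for each $\eps>0$, there is
a finite partition $\cP$ such that
$$
\limsup_k\|v_k-\Ex_\cP v_k\|_1\le\eps .
$$
\end{pro}

\begin{proof}
Suppose that this fails for some $\eps$, and let $\cP_0:=\{K\}$. Given $\cP_{j-1}$, choose
$k_j>k_{j-1}$ with $\|v_{k_j}-\Ex_{\cP_{j-1}}v_{k_j}\|_1>\eps$. Let $s_j$ be the sign of
$v_{k_j}-\Ex_{\cP_{j-1}}v_{k_j}$, let $\cP_j$ be the refinement of $\cP_{j-1}$ by the level sets
of $s_j$, and define
$$
h_j:=\tfrac12\big(s_j-\Ex_{\cP_{j-1}}s_j\big).
$$
Then $|h_j|\le1$, the function $h_j$ is $(\cF_0\vee\cP_j)$-measurable and $\Ex_{\cP_{j-1}}h_j=0$.
In particular, $(h_j)$ is a uniformly bounded orthogonal sequence and so it is weak$^*$ null. Also,
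$$
\int h_jv_{k_j}\,d\nu=\frac12\int s_j\big(v_{k_j}-\Ex_{\cP_{j-1}}v_{k_j}\big)\,d\nu>\frac\eps2 .
$$
Since $(v_{k_j})$ is weakly null in $L^1(\nu)$, Lemma \ref{riesz} (with $H=\{0\}$) provides
$j_1<j_2<\cdots$ such that $w_n:=\prod_{i\le n}(1+h_{j_i})\ge0$ satisfies
$\int w_nv_{k_{j_i}}\,d\nu>\eps/4$ for $i\le n$.

Conditioning $w_n$ on $\cF_0\vee\cP_{j_n-1}$ gives $w_{n-1}$. By induction, $\Ex_0w_n=1$.
Accordingly, if $|v|\le b$ with $b$ being $\cF_0$-measurable, then
$\int w_nv\,d\nu\le\int w_nb\,d\nu=\int b\,d\nu$. That is, $\int w_nv\,d\nu\le N(v)$. Hence, every
convex combination $v$ of the functions $v_{k_{j_i}}$ has $N(v)>\eps/4$, which contradicts Mazur's
theorem.
\end{proof}

\begin{pro}\label{pairing}
Let $\nu$ be a Radon measure on a compact space $K$. Let $u_k,v_k,b_k\in\linf(\nu)$, where $b_k$ is
$\cF_0$-measurable, $|v_k|\le b_k$ and $\sup_k\|b_k\|_1<\infty$. Suppose that the following
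conditions hold.
\begin{itemize}
\item[(a)] The sequence $(u_k)$ is uniformly integrable.
\item[(b)] The sequence $(v_k)$ is weakly null for the norm $N$.
\item[(c)] The sequence $(b_k\Ex_0|u_k|)$ is uniformly integrable.
\item[(d)] $\int\Ex_0(hu_k)\,\Ex_0(h'v_k)\,d\nu\to0$ for all $h,h'\in C(K)$.
\end{itemize}
Then $\int u_kv_k\,d\nu\to0$.
\end{pro}

\begin{proof}
For $B\in\cF$ and $M>0$ we have
$$
\int_Bb_k|u_k|\,d\nu\le M\int_B|u_k|\,d\nu+\int_{\{b_k>M\}}b_k\Ex_0|u_k|\,d\nu .
$$
Since $\nu(\{b_k>M\})\le\|b_k\|_1/M$, conditions (a) and (c) imply that $(b_k|u_k|)$ is uniformly
integrable.

Next, (d) holds for all $h,h'\in\linf(\nu)$. Indeed, assume that $|h|,|h'|\le1$ and approximate
these functions in $L^1(\nu)$ by $h_1,h_1'\in C(K)$ with $|h_1|,|h_1'|\le1$. Replacing $h,h'$ by
$h_1,h_1'$ alters the integral in (d) by at most
$$
\int|h-h_1|\,b_k|u_k|\,d\nu+\int|h'-h_1'|\,b_k\Ex_0|u_k|\,d\nu,
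$$
and this can be made small uniformly in $k$.

We claim that
\begin{equation}\label{finite-part}
\int u_k\,\Ex_\cP v_k\,d\nu\longrightarrow0\quad\text{for every finite partition }\cP .
\end{equation}
For $\eta>0$ let $B_\eta:=\bigcup_{A\in\cP}(A\cap\{\Ex_0\chi_A<\eta\})$. The functions
$h_A:=\chi_{A\setminus B_\eta}/\Ex_0\chi_A$ are bounded and so, by \eqref{EP},
$$
\int_{K\setminus B_\eta}u_k\,\Ex_\cP v_k\,d\nu
=\sum_{A\in\cP}\int\Ex_0(h_Au_k)\,\Ex_0(\chi_Av_k)\,d\nu\longrightarrow0 .
$$
On the other hand, $|u_k\Ex_\cP v_k|\le b_k|u_k|$ and $\nu(B_\eta)\to0$ as $\eta\to0$. So, the
integrals over $B_\eta$ are small uniformly in $k$. This proves \eqref{finite-part}.

Finally, for every $M$ and $\cP$,
$$
\Big|\int u_k(v_k-\Ex_\cP v_k)\,d\nu\Big|
\le M\|v_k-\Ex_\cP v_k\|_1+2\int_{\{|u_k|>M\}}b_k|u_k|\,d\nu .
$$
Given $\eps>0$, choose $M$ so that the last term is less than $\eps$ for all $k$. Then choose $\cP$
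by Proposition \ref{fibre}, applied with $\eps/M$. In view of \eqref{finite-part} we obtain
$\limsup_k|\int u_kv_k\,d\nu|\le2\eps$.
\end{proof}


\section{The K\"othe-Bochner space $E(Y)$}


Let $E$ be a B.f.s.\ over $(\Omega,\Sigma,\mu)$. The first two results are valid for every Banach
space $Y$.

\begin{lem}\label{disjoint}
Suppose that $E$ has the DPP. Let $(f_k)\subseteq E(Y)$ and $(g_k)\subseteq E(Y)^*$ be weakly null.
Then, for every sequence $(A_n)$ of disjoint sets in $\Sigma$,
$$
\lim_n\,\sup_k\,\big\langle\chi_{A_n}[f_k],[g_k]\big\rangle=0 .
$$
\end{lem}

\begin{proof}
Let $(k_n)$ be any sequence of indices and put $x_n:=\chi_{A_n}[f_{k_n}]\in E$. We must show that
$\langle x_n,[g_{k_n}]\rangle\to0$.

By \eqref{HBK} there are $T_n\in\cT$ with $T_nf_{k_n}=[f_{k_n}]$. The pointwise sum
$Tf:=\sum_n\chi_{A_n}T_nf$ defines an element of $\cT$, and $x_n=\chi_{A_n}Tf_{k_n}$. For
$x^*\in E^*$, the map $f\mapsto(\langle\chi_{A_n}Tf,x^*\rangle)_n$ is bounded from $E(Y)$ into
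$\ell^1$. By Schur's theorem it maps $\{f_k\}$ to a relatively compact set. Hence
$\sup_k|\langle\chi_{A_n}Tf_k,x^*\rangle|\to0$ as $n\to\infty$. So, $(x_n)$ is weakly null in $E$.

Choose $z_n\in E(Y)$ with $[z_n]\le x_n$ and
$\langle z_n,g_{k_n}\rangle\ge\langle x_n,[g_{k_n}]\rangle-1/n$. The function $y$ which equals
$z_n/x_n$ on $A_n$, and zero off $\bigcup_nA_n$, is strongly measurable with $[y]\le1$. Thus,
$Ux:=xy$ defines an operator $U\colon E\to E(Y)$ with $Ux_n=z_n$. Since $\{U^*g_k\}$ is relatively
weakly compact and $E$ has the DPP, it follows that
$\langle z_n,g_{k_n}\rangle=\langle x_n,U^*g_{k_n}\rangle\to0$.
\end{proof}

\begin{lem}\label{bidual}
If $E(Y^{**})$ has the DPP, then so does $E(Y)$.
\end{lem}

\begin{proof}
It suffices to find a bounded linear map $R\colon E(Y)^*\to E(Y^{**})^*$ such that $Rg$ extends
$g$ for each $g$, since $R$ preserves weakly null sequences.

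Let $Z_0$ be the dense subspace of countably valued functions in $E(Y^{**})$. For a finite set
$\Gamma\subseteq Z_0$, choose a countable measurable partition of $\Omega$ such that the members
of $\Gamma$ are constant on each of its cells. On each cell apply (A) to the span of their values.
This yields a linear map $R_\Gamma\colon\spn\Gamma\to E(Y)$ such that $[R_\Gamma f]\le2[f]$, and
$R_\Gamma f=f$ whenever $f$ is $Y$-valued. Let $\mathcal U$ be an ultrafilter on the finite subsets
of $Z_0$ which refines the order filter, and set
$$
\langle f,Rg\rangle:=\lim_{\Gamma,\,\mathcal U}\langle R_\Gamma f,g\rangle,\qquad
f\in Z_0,\ g\in E(Y)^* .
$$
This is bilinear and bounded by $2\|f\|\,\|g\|$. It equals $\langle f,g\rangle$ for $f$ in
$Z_0\cap E(Y)$, which is dense in $E(Y)$. Extension by continuity completes the proof.
\end{proof}

We can now establish the main result.

\begin{thm}\label{main}
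Let $E$ be a B.f.s.\ and let $Y\ne\{0\}$ be an $\mathcal L_1$-space or an
$\mathcal L_\infty$-space. Then $E(Y)$ has the DPP if and only if $E$ has the DPP.
\end{thm}

\begin{proof}
The condition is necessary because $E$ is isomorphic to a complemented subspace of $E(Y)$. Suppose
that $E$ has the DPP. By (B) and Lemma \ref{bidual} we need only consider $Y=L^1(\sigma)$ and
$Y=C(S)$. Let $(f_k)$ and $(g_k)$ be weakly null sequences in the unit balls of $E(Y)$ and
$E(Y)^*$, respectively. Define
$$
e:=\sum_k2^{-k}[f_k]\in E,\qquad e^*:=\sum_k2^{-k}[g_k]\in E^* .
$$
Both have norm at most one. Passing to the complemented subspace of functions supported in
$\{e>0\}$, we may assume that $e>0$ a.e.

\medskip

\textit{The common framework.} In each of the two cases we will specify an algebra
$\cA\supseteq\linf(\mu)$ of bounded functions which acts on $E(Y)$ by multiplication. By the
Gelfand-Kakutani representation, it is identified with $C(K)$, as an algebra and as a lattice, for
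some compact space $K$. We will also specify a positive Radon measure $\nu$ on $K$ satisfying
\begin{equation}\label{nu}
\int a\,d\nu=\langle ae,e^*\rangle,\qquad a\in\linf(\mu).
\end{equation}
Let $\cF_0$ be the $\sigma$-algebra on $K$ generated by the clopen sets which correspond to the
functions $\chi_A$, $A\in\Sigma$. Then $\linf(\mu)$ is dense in $L^1(\cF_0,\nu)$, and
$L^1(\cF_0,\nu)$ embeds isometrically into $\linf(\mu)^*$.

For $f\in\spn\{f_k\}$ let $\theta(f):=[f]/e\in\linf(\mu)$. For $g\in\spn\{g_k\}$ the functional
$[g]$ is dominated by a multiple of $e^*$. So, by \eqref{nu}, there is a bounded
$\cF_0$-measurable function $\theta(g)\ge0$ such that
\begin{equation}\label{theta}
\int a\,\theta(g)\,d\nu=\langle ae,[g]\rangle,\qquad a\in\linf(\mu).
\end{equation}
Observe that
\begin{equation}\label{norms}
\int\theta(f)\,d\nu=\langle[f],e^*\rangle\le\|f\|,\qquad
\int\theta(g)\,d\nu=\langle e,[g]\rangle\le\|g\| .
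\end{equation}
By \eqref{theta}, the function $\theta(f_k)\theta(g_k)$ represents the functional
$a\mapsto\langle a[f_k],[g_k]\rangle$ on $\linf(\mu)$, which has norm at most one. According to
Lemma \ref{disjoint} and (C), these functionals form a relatively weakly compact set. Hence,
\begin{equation}\label{UI}
\big(\theta(f_k)\theta(g_k)\big)_k\ \text{ is uniformly integrable with respect to }\nu .
\end{equation}
In both cases we will write $\langle f_k,g_k\rangle=\int u_kv_k\,d\nu$ and verify the hypotheses of
Proposition \ref{pairing}.

\medskip

\textit{The case $Y=L^1(\sigma)$.} The functions $f_k$ take their values, a.e., in a separable
subspace of $Y$. Passing to a complemented subspace once more, we may assume that $\sigma$ is
$\sigma$-finite. Then the elements of $E(Y)$ are jointly measurable functions of two variables.
Let $Q\colon E(Y)\to E$ be integration in the second variable, so that $[f]=Q|f|$. Set
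$F:=\sum_k2^{-k}|f_k|$, in which case $QF=e$. Take $\cA:=\linf(\mu\times\sigma)$ and define $\nu$
by
$$
\int h\,d\nu:=\langle Q(hF),e^*\rangle,\qquad h\in\cA .
$$
Then \eqref{nu} holds. Testing against $a\in\linf(\mu)$ shows that $\Ex_0h=Q(hF)/e$ for $h\in\cA$.

For $f\in\spn\{f_k\}$ let $u(f):=f/F\in\cA$. Then $\Ex_0|u(f)|=\theta(f)$. For $g\in\spn\{g_k\}$
and $h\in\cA$ it follows from \eqref{theta} that
$$
|\langle hF,g\rangle|\le\langle Q(|h|F),[g]\rangle=\int\theta(g)\,\Ex_0|h|\,d\nu
=\int|h|\,\theta(g)\,d\nu .
$$
Hence, there is a unique $v(g)\in\linf(\nu)$ with $\langle hF,g\rangle=\int h\,v(g)\,d\nu$ for all
$h\in\cA$, and $|v(g)|\le\theta(g)$. The maps $u$ and $v$ are linear and, by \eqref{norms},
$\|u(f)\|_1\le\|f\|$ and $N(v(g))\le\|g\|$.

Put $u_k:=u(f_k)$, $v_k:=v(g_k)$ and $b_k:=\theta(g_k)$. Then
$\langle f_k,g_k\rangle=\int u_kv_k\,d\nu$ and $\|b_k\|_1\le1$. The sequence $(u_k)$ is weakly null
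in $L^1(\nu)$ and $(v_k)$ is weakly null for $N$. This gives conditions (a) and (b) of
Proposition \ref{pairing}, while (c) is precisely \eqref{UI}.

To verify (d), fix $h,h'\in\cA$. The sequence $x_k:=Q(hf_k)$ is weakly null in $E$ and
$\Ex_0(hu_k)=x_k/e$. The formula $Ux:=xh'F/e$ defines an operator $U\colon E\to E(Y)$, because
$[Ux]\le\|h'\|_\infty|x|$. By the DPP of $E$,
$$
\int\Ex_0(hu_k)\,\Ex_0(h'v_k)\,d\nu=\int\frac{x_k}{e}\,h'v_k\,d\nu
=\langle Ux_k,g_k\rangle=\langle x_k,U^*g_k\rangle\longrightarrow0 .
$$
So, Proposition \ref{pairing} yields $\langle f_k,g_k\rangle\to0$.

\medskip

\textit{The case $Y=C(S)$.} Take $\cA:=\linf(\mu;C(S))$. Each $g\in E(Y)^*$ determines a Radon
measure $\hat g$ on $K$ via $\int h\,d\hat g:=\langle he,g\rangle$, for $h\in\cA$. If
$0\le a\in\linf(\mu)$, then $\{he:h\in\cA,\ |h|\le a\}=\{f\in E(Y):[f]\le ae\}$ and so
\begin{equation}\label{ghat}
\int a\,d|\hat g|=\sup_{|h|\le a}\langle he,g\rangle=\langle ae,[g]\rangle .
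\end{equation}
Accordingly, $\nu:=\sum_k2^{-k}|\hat g_k|$ satisfies \eqref{nu}.

The roles of the two sequences are now reversed. For $g\in\spn\{g_k\}$ let
$u(g):=d\hat g/d\nu\in\linf(\nu)$. Comparing \eqref{ghat} with \eqref{theta} gives
$\Ex_0|u(g)|=\theta(g)$. For $f\in\spn\{f_k\}$ let $v(f):=f/e\in\cA$, so that
$|v(f)|\le\theta(f)$. Put $u_k:=u(g_k)$, $v_k:=v(f_k)$ and $b_k:=\theta(f_k)$. Again
$\langle f_k,g_k\rangle=\int u_kv_k\,d\nu$, and conditions (a), (b), (c) of
Proposition \ref{pairing} follow from \eqref{norms} and \eqref{UI} exactly as before.

Condition (d) requires more care, since $\Ex_0$ need not map $\cA$ into $\linf(\mu)$. Fix
$h,h'\in\cA$ with $|h|,|h'|\le1$ and set $\beta_k:=\Ex_0(hu_k)$. We must show that
$\int\beta_kh'v_k\,d\nu\to0$. Define $y_k\in E^*$ by $\langle x,y_k\rangle:=\langle xh,g_k\rangle$.
Then $(y_k)$ is weakly null in $E^*$ and
\begin{equation}\label{yk}
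\langle ae,y_k\rangle=\int ahu_k\,d\nu=\int a\beta_k\,d\nu,\qquad a\in\linf(\mu).
\end{equation}
Let $\eps>0$. Since $|\beta_k|b_k\le\theta(f_k)\theta(g_k)$ and $\|\beta_k\|_1\le1$, it follows
from \eqref{UI} that there is $M$ with $\int_{\{|\beta_k|>M\}}|\beta_k|b_k\,d\nu<\eps/2$ for all
$k$. Each $b_k$ is bounded and $\linf(\mu)$ is dense in $L^1(\cF_0,\nu)$. So, there exist
$a_k\in\linf(\mu)$ with
\begin{equation}\label{ak}
|a_k|\le M,\qquad\int|\beta_k-a_k|\,b_k\,d\nu<\eps .
\end{equation}
The sequence $z_k:=a_kh'f_k$ is bounded in $E(Y)$. Define $\phi_k(T):=\langle Tz_k,e^*\rangle$, for
$T\in\cT$.

Fix $T\in\cT$. Then $r_k:=T(h'f_k)/e$ belongs to $\linf(\mu)$ and $|r_k|\le b_k$. By \eqref{nu} we
have $\phi_k(T)=\int a_kr_k\,d\nu$. By \eqref{ak} and \eqref{yk} this differs by less than $\eps$
from
$$
\int\beta_kr_k\,d\nu=\langle T(h'f_k),y_k\rangle,
$$
which tends to zero because $E$ has the DPP. Hence, $\limsup_k\phi_k(T)\le\eps$ for every
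$T\in\cT$.

If $c_k\ge0$, $\sum_kc_k=1$ and $z:=\sum_kc_kz_k$, then
$\sum_kc_k\phi_k(T)=\langle Tz,e^*\rangle$. According to \eqref{HBK}, the supremum of this
expression over $\cT$ is attained and equals $\langle[z],e^*\rangle$. So, (D) shows that every
subsequence of $(z_k)$ has a convex combination $z=\sum_kc_kz_k$ with
$\langle[z],e^*\rangle<2\eps$. For such a combination,
$$
\Big|\sum_kc_k\int a_kh'v_k\,d\nu\Big|=\Big|\int\frac ze\,d\nu\Big|
\le\int\frac{[z]}e\,d\nu=\langle[z],e^*\rangle<2\eps .
$$
As the subsequence was arbitrary, $\limsup_k|\int a_kh'v_k\,d\nu|\le2\eps$. Using \eqref{ak} once
more, we obtain $\limsup_k|\int\beta_kh'v_k\,d\nu|\le3\eps$. This establishes (d), and
Proposition \ref{pairing} yields $\langle f_k,g_k\rangle\to0$.
\end{proof}

\begin{rem}
The hypothesis on $Y$ cannot be weakened to the DPP, even when $E=L^1[0,1]$; see
\cite{talagrand1}.
\end{rem}


\section{The iterated spaces and their duals}


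Let $\mathcal B$ be the smallest class of Banach spaces which contains $\R$ and, together with each
of its members $Y$, all of the spaces
$$
L^1(\mu;Y),\qquad\linf(\mu;Y),\qquad C(S;Y),\qquad c_0(Y).
$$
Here $\mu$ is any $\sigma$-finite measure and $S$ is any compact Hausdorff space. The spaces listed
in \eqref{iterates} belong to $\mathcal B$.

Write $V\prec W$ if, for all finite dimensional subspaces $G\subseteq V$, $G'\subseteq V^*$ and
every $\eps>0$, there exist operators $A\colon G\to W$ and $B\colon G'\to W^*$ of norm at most
$1+\eps$ such that
$$
|\langle Ax,Bx^*\rangle-\langle x,x^*\rangle|\le\eps\|x\|\,\|x^*\|,\qquad x\in G,\ x^*\in G' .
$$
This relation is transitive. Moreover, $V^{**}\prec V$ always holds: apply (A) in $V^*$ to obtain
$B$, and then apply (A) in $V$ to the pair $G$, $B(G')$ to obtain $A$. The idea of the next lemma,
namely to transfer the DPP from an $\ell^\infty$-sum, is Bourgain's, \cite{bourgain2}.

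\begin{lem}\label{transfer}
If $V\prec W$ and $\ell^\infty(W)$ has the DPP, then $V$ and its duals of all orders have the DPP.
\end{lem}

\begin{proof}
Each dual $V_1$ of $V$ of even order satisfies $V_1\prec W$, and the DPP passes from a dual to its
predual. So, it suffices to prove that $V$ has the DPP. Otherwise, there are weakly null sequences
$(x_k)\subseteq V$ and $(x_k^*)\subseteq V^*$ with $\langle x_k,x_k^*\rangle=1$. Passing to a
subsequence, we may assume that $(x_k)$ is basic, with basis constant $C$. Choose operators $A_n$
on $\spn\{x_1,\dots,x_n\}$ and $B_n$ on $\spn\{x_1^*,\dots,x_n^*\}$ as in the definition of
$V\prec W$, with $\eps=1/n$.

Let $\tilde x_k\in\ell^\infty(W)$ have $n$-th coordinate $A_nx_k$ for $n\ge k$, and zero for $n<k$.
For a fixed free ultrafilter $\mathcal U$ on $\N$, define $\tilde x_k^*\in\ell^\infty(W)^*$ by
$\tilde x_k^*((w_n)_n):=\lim_{n,\,\mathcal U}\langle w_n,B_nx_k^*\rangle$. For finite linear
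combinations we have
$$
\Big\|\sum_kc_k\tilde x_k\Big\|\le2C\Big\|\sum_kc_kx_k\Big\|,\qquad
\Big\|\sum_kc_k\tilde x_k^*\Big\|\le2\Big\|\sum_kc_kx_k^*\Big\| .
$$
Hence, both $(\tilde x_k)$ and $(\tilde x_k^*)$ are weakly null. But
$\langle\tilde x_k,\tilde x_k^*\rangle=1$ for all $k$, contrary to the DPP of $\ell^\infty(W)$.
\end{proof}

\begin{thm}\label{iterated}
Every space in the class $\mathcal B$ has the DPP, and so do its duals of all orders.
\end{thm}

\begin{proof}
For $p=(p_1,\dots,p_d)\in\{1,\infty\}^d$ let
$$
W_p:=\ell^{p_1}(\ell^{p_2}(\cdots(\ell^{p_d})\cdots)),
$$
with $W_p:=\R$ if $d=0$. This is a B.f.s.\ for counting measure on $\N^d$, and
$W_{(p,q)}=W_p(\ell^q)$ for $q\in\{1,\infty\}$. By Theorem \ref{main} and induction on $d$, every
$W_p$ has the DPP. In particular, so does $\ell^\infty(W_p)=W_{(\infty,p)}$. In view of
Lemma \ref{transfer}, it remains to show that each $Y\in\mathcal B$ satisfies $Y\prec W_p$ for
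some $p$.

Say that $Y$ is \textit{approximable through} $W$ if, for every finite set $\Gamma\subseteq Y$ and
$\eps>0$, there are contractions $A\colon Y\to W$ and $B\colon W\to Y$ with $\|BAy-y\|\le\eps$ for
$y\in\Gamma$. This relation is transitive, and it implies $Y\prec W$ (restrict $A$ and $B^*$). If
$Y$ is approximable through $W$, then $\ell^q(Y)$ is approximable through $\ell^q(W)$ for
$q\in\{1,\infty\}$: work in each coordinate separately, with error $2^{-i}\eps$ in the $i$-th one.

The space $L^1(\mu;Y)$ is approximable through $\ell^1(Y)$, and $\linf(\mu;Y)$ is approximable
through $\ell^\infty(Y)$. In both cases $BA$ is the operator of averaging over a suitable countable
partition into sets of finite, positive measure; such a partition exists because the countably
valued functions are dense. The space $C(S;Y)$ is approximable through $\ell^\infty(Y)$ via
$Af:=(f(s_i))_i$ and $B(y_i)_i:=\sum_i\psi_iy_i$, where $(\psi_i)$ is a finite partition of unity
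subordinate to a cover on whose members the functions of $\Gamma$ oscillate by at most $\eps$, and
$s_i$ is a point of the $i$-th member. For $c_0(Y)$ use truncation. By induction, every
$Y\in\mathcal B$ is approximable through some $W_p$.
\end{proof}


\section{The space $L^1(m)$}


In Section 2 the Riesz products were bounded because of the martingale structure. For vector
measures, the same effect is produced by compactness of the range.

\begin{thm}\label{vm}
Let $m$ be a vector measure with values in a Banach space $Y$ and let $\mu$ be a Rybakov control
measure for $m$.
\begin{itemize}
\item[(a)] If the range of $m$ is relatively compact, then every weakly null sequence in
$L^1(m)^*$ is norm null in $L^1(\mu)$.
\item[(b)] If $I_m$ is completely continuous, then $L^1(m)$ has the DPP. In particular, this is the
case whenever $Y$ has the Schur property.
\end{itemize}
\end{thm}

\begin{proof}
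(a) The restriction of $I_m$ to $\linf(\mu)$ is compact,
\cite[Proposition 2.41]{okada-ricker-sanchez}. By Schauder's theorem the densities $d(y^*m)/d\mu$,
for $\|y^*\|\le1$, form a relatively compact subset of $L^1(\mu)$. Hence, so does the set $H$ of
their absolute values. By \eqref{norm-m},
$$
\|w\|_{L^1(m)}=\sup_{\rho\in H}\int w\rho\,d\mu,\qquad 0\le w\in\linf(\mu).
$$
Suppose that $(g_k)$ is weakly null in $L^1(m)^*$ with $\|g_k\|_{L^1(\mu)}\ge3\delta>0$ for all
$k$. Note that $(g_k)$ is also weakly null in $L^1(\mu)$. Passing to a subsequence, we may assume
that $s_k:=\operatorname{sign}g_k$ converges weakly in $L^2(\mu)$, and hence weak$^*$ in
$\linf(\mu)$, to some $s$. Then $h_k:=(s_k-s)/2$ is weak$^*$ null, $|h_k|\le1$, and
$$
\int h_kg_k\,d\mu=\frac12\|g_k\|_{L^1(\mu)}-\frac12\int sg_k\,d\mu\ge\delta
$$
for all large $k$. Lemma \ref{riesz} provides indices $k_j$ and functions $w_n\ge0$ with
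$\|w_n\|_{L^1(m)}\le C:=\|1\|_{L^1(m)}+1$ and $\langle w_n,g_{k_j}\rangle>\delta/2$ for $j\le n$.
So, every convex combination of the $g_{k_j}$ has norm at least $\delta/(2C)$ in $L^1(m)^*$. This
contradicts Mazur's theorem.

(b) By (F), the range of $m$ is relatively compact and $L^1(m)$ has the positive Schur property.
Let $(f_k)\subseteq L^1(m)$ and $(g_k)\subseteq L^1(m)^*$ be weakly null, with $\|g_k\|\le1$.
Given $\eps>0$, choose $M$ according to (E). Then
$|\langle f_k,g_k\rangle|\le M\|g_k\|_{L^1(\mu)}+\eps$, and part (a) applies.
\end{proof}

\begin{rem}
The positive Schur property of $L^1(m)$ is known to imply the DPP if $m$ has $\sigma$-finite
variation, \cite{curbera}, and it is asked in \cite[Question 1.2]{rodriguez} whether the condition
on the variation can be dropped. By Theorem \ref{vm} and (F), it can be dropped when the range is
relatively compact. It cannot be dropped in general. Indeed, for $1<p<\infty$, the Lorentz space
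$L^{p,1}[0,1]$ is $L^1(m)$ for $m(A):=\chi_A$. It has the positive Schur property, since every
normalized disjoint sequence in it has a subsequence equivalent to the basis of $\ell^1$,
\cite{fjt}. However, the Rademacher functions span a complemented copy of $\ell^2$.
\end{rem}


\section{The Ces\`aro space $\cx$}


Let $X$ be a r.i.\ space on $[0,1]$. Set $t_n:=2^{n-1}$ for $n\le0$ and $t_n:=1-2^{-n-1}$ for
$n\ge0$. The intervals $\Delta_n:=(t_{n-1},t_n]$, $n\in\Z$, partition $(0,1)$, and
$\lambda(\Delta_n)=\lambda(\Delta_{1-n})=2^{-n-1}$ for $n\ge1$. For a sequence $a=(a_n)_{n\in\Z}$
let $Ja:=\sum_na_n\chi_{\Delta_n}/\lambda(\Delta_n)$. Define B.f.s.' over $\Z$ and over $\N$,
respectively, by the norms
$$
\|a\|_{D_X}:=\|Ja\|_{\cx},\qquad\|a\|_{E_X}:=\Big\|\sum_{n\ge1}a_n\chi_{\Delta_n}\Big\|_X .
$$
The space $E_X$ is the familiar dyadic discretization of $X$. Block decompositions of Ces\`aro
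spaces are well known; see \cite{alm} and especially \cite{kiwerski-tomaszewski}, where the
half-line is treated under assumptions on $X$. The version below has no assumptions on $X$.

\begin{thm}\label{cesaro1}
Let $X$ be any r.i.\ space on $[0,1]$.
\begin{itemize}
\item[(a)] The space $\cx$ is isomorphic to $D_X(L^1[0,1])$. It has the DPP if and only if $D_X$
has the DPP.
\item[(b)] If $\ces$ and $\ces^*$ are bounded on $X$, then $D_X$ is order isomorphic to
$E_X\oplus E_X$. In this case, $\cx$ has the DPP if and only if $E_X$ has the DPP.
\end{itemize}
\end{thm}

\begin{proof}
(a) Let $\tau$ be the increasing bijection of $(0,1)$ which maps each $\Delta_n$ affinely onto
$\Delta_{n+1}$. Then $\tau(t)\le2t$ and the slopes of $\tau$ are at least $1/2$. So,
$\|x\circ\tau\|_X\le2\|x\|_X$ for $x\in X$. Suppose that $f,g\ge0$ have the same integral over each
$\Delta_n$. For $t\in\Delta_n$ we have
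$$
\int_0^tf\,d\lambda\le\int_0^{t_n}g\,d\lambda\le\int_0^{\tau(t)}g\,d\lambda,
$$
and hence $\ces(f)\le2\,\ces(g)\circ\tau$. Thus, $\|f\|_{\cx}\le4\|g\|_{\cx}$. By symmetry it
follows, for every measurable $f$, that
$$
\|f\|_{\cx}\asymp\big\|\big(\|f\|_{L^1(\Delta_n)}\big)_{n\in\Z}\big\|_{D_X},
$$
one side being finite precisely when the other is. Since each $L^1(\Delta_n)$ is isometric to
$L^1[0,1]$, this gives the isomorphism. Now apply Theorem \ref{main}.

(b) For $a\ge0$ put $x:=\sum_na_n\chi_{\Delta_n}/t_n$. It suffices to show that
$\|a\|_{D_X}\asymp\|x\|_X$. For $t\in\Delta_n$ we have
$\ces(Ja)(\tau(t))\ge a_n/\tau(t)\ge a_n/(2t_n)$, so that $\|x\|_X\le4\|a\|_{D_X}$.

For the converse inequality we split $a$ into two parts. If $a$ is supported in $\{n\le0\}$, then
$Ja=2x$ and the boundedness of $\ces$ applies. If $a$ is supported in $\{n\ge1\}$, then $Ja$
vanishes on $(0,1/2]$ and $Ja(t)\le2x(t)/(1-t)$. Writing $\check x(s):=x(1-s)$, we obtain
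$$
\ces(Ja)(1-s)\le4\int_0^{1-s}\frac{x(t)}{1-t}\,dt=4\,\ces^*(\check x)(s),
$$
and the boundedness of $\ces^*$ applies.
\end{proof}

A r.i.\ space is weakly sequentially complete precisely when it has a.c.\ norm and the Fatou
property. For such spaces there is an intrinsic criterion. It contains
\cite[Proposition 4.7]{curbera-ricker} and the first assertion of
\cite[Proposition 4.5(b)]{curbera-ricker}, and shows that their hypothesis on the Boyd index is not
needed.

\begin{thm}\label{cesaro2}
Let $X$ be a weakly sequentially complete r.i.\ space on $[0,1]$. Then the following assertions are
equivalent.
\begin{itemize}
\item[(a)] The space $\cx$ has the DPP.
\item[(b)] The space $X$ has the positive Schur property.
\item[(c)] The operator $\ces\colon\cx\to X$ is completely continuous.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem 2.1 and Propositions 3.1 and 5.1 of \cite{curbera-ricker}, the vector measure
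$m_X(A):=\ces(\chi_A)$ has relatively compact range in $X$, the space $\cx=L^1(m_X)$ has a.c.\ norm
and the Fatou property, and $\ces=I_{m_X}$.

(b) $\Rightarrow$ (c) If $(f_k)$ is positive and weakly null in $\cx$, then $(\ces(f_k))$ is
positive and weakly null in $X$. So, $\|f_k\|_{\cx}=\|\ces(f_k)\|_X\to0$. Thus, $L^1(m_X)$ has the
positive Schur property and (F) applies.

(c) $\Rightarrow$ (a) This follows from Theorem \ref{vm}(b).

(a) $\Rightarrow$ (b) The space $D_X$ has the DPP, a.c.\ norm and the Fatou property. In
particular, its unit vectors form a boundedly complete basis. So, $D_X$ is isomorphic to a
separable dual $V^*$. Then $V$ has the DPP and contains no copy of $\ell^1$, whence $D_X$ has the
Schur property.

Let $(x_k)$ be positive and weakly null in $X$; note that $\|x_k\|_{L^1}\to0$. We first check that
the decreasing rearrangements $x_k^*$ are also weakly null. If not, then, since $X^*$ is the
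associate space $X'$, there exist $y=y^*\in X'$ and $\delta>0$ such that
$\int_0^1x_k^*y\,d\lambda>\delta$ along a subsequence. For each $\eps>0$ we have
$\int_\eps^1x_k^*y\,d\lambda\le y(\eps)\|x_k\|_{L^1}\to0$. So, along a further subsequence, there
are disjoint intervals $I_k$ with $\int_{I_k}x_k^*y\,d\lambda>\delta/2$. By Ryff's theorem,
\cite[Theorem II.7.5]{bennett-sharpley}, $x_k=x_k^*\circ\sigma_k$ for a measure preserving map
$\sigma_k$. The function $\bar y:=\sup_k(y\chi_{I_k})\circ\sigma_k$ satisfies
$\lambda_{\bar y}\le\lambda_y$ and so belongs to $X'$. But $\int_0^1x_k\bar y\,d\lambda>\delta/2$
along the subsequence, which is a contradiction.

Now define $a^{(k)}\ge0$ by $a_n^{(k)}:=0$ for $n\le0$ and
$\sum_{j=1}^na_j^{(k)}=x_k^*(2^{-n})$ for $n\ge1$. Since $1-s\in\Delta_n$, for $n\ge1$, means that
$2^{-n-1}\le s<2^{-n}$, we have
$$
x_k^*(4s)\,\chi_{(0,1/4)}(s)\le\ces(Ja^{(k)})(1-s)\le2x_k^*(s),\qquad0<s<1 .
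$$
The right inequality and Mazur's theorem show that $(a^{(k)})$ is weakly null in $D_X$. Hence, it
is norm null. The left inequality then gives $\|x_k\|_X\le4\|a^{(k)}\|_{D_X}\to0$.
\end{proof}

We end by showing that the question for Ces\`aro spaces does involve the iterated spaces of
Section 4.

\begin{exam}\label{ex}
Consider $\Phi:=\big(\bigoplus_j\ell^1_j(\ell^\infty_j)\big)_{\ell^\infty}$ as a B.f.s.\ over $\N$,
with the blocks at both levels placed on consecutive intervals. Under a shift by $i$ places, each
block receives entries from, and sends entries to, at most $|i|+1$ blocks of the same level. So,
this shift has norm at most $(|i|+1)^2$ on $\Phi$. With
$x^{**}(t):=\frac1t\int_0^tx^*\,d\lambda$, define a r.i.\ space $X$ by
$$
\|x\|_X:=\big\|\big(2^{-n/2}x^{**}(2^{-n})\big)_{n\ge1}\big\|_\Phi .
$$
The estimate for the shifts shows that dilation by $2^i$, for $i\in\Z$, has norm at most a constant
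multiple of $2^{i/2}(|i|+1)^2$ on $X$. Hence, both Boyd indices of $X$ equal $1/2$. For
$x=\sum_{n\ge1}2^{n/2}a_n\chi_{\Delta_n}$ we have
$$
\tfrac12|a_n|\le2^{-n/2}x^{**}(2^{-n})\le\sum_{j\ge1}2^{-|n-j|/2}|a_j| .
$$
It follows that $E_X$ is order isomorphic to $\Phi$. By Theorem \ref{cesaro1}, the space $\cx$ is
isomorphic to $\Phi(L^1)\oplus\Phi(L^1)$. Since $\Phi$ is complemented in
$\ell^\infty(\ell^1(\ell^\infty))$, Theorems \ref{iterated} and \ref{cesaro1} imply that $\cx$ has
the DPP.
\end{exam}


\begin{thebibliography}{99}

\bibitem{albiac-kalton} F. Albiac and N. J. Kalton, \textit{Topics in Banach Space Theory},
Springer, New York, 2006.

\bibitem{aliprantis-burkinshaw} C. D. Aliprantis and O. Burkinshaw, \textit{Positive Operators},
Springer, Dordrecht, 2006.

\bibitem{andrews} K. T. Andrews, \textit{Dunford-Pettis sets in the space of Bochner integrable
functions}, Math. Ann. \textbf{241} (1979), 35--41.

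\bibitem{alm} S. V. Astashkin, K. Le\'snik and L. Maligranda, \textit{Isomorphic structure of
Ces\`aro and Tandori spaces}, Canad. J. Math. \textbf{71} (2019), 501--532.

\bibitem{astashkin-maligranda} S. V. Astashkin and L. Maligranda, \textit{Structure of Ces\`aro
function spaces}, Indag. Math. (N.S.) \textbf{20} (2009), 329--379.

\bibitem{bennett-sharpley} C. Bennett and R. Sharpley, \textit{Interpolation of Operators},
Academic Press, Boston, 1988.

\bibitem{bourgain1} J. Bourgain, \textit{An averaging result for $l^1$-sequences and applications
to weakly conditionally compact sets in $L^1_X$}, Israel J. Math. \textbf{32} (1979), 289--298.

\bibitem{bourgain2} J. Bourgain, \textit{On the Dunford-Pettis property}, Proc. Amer. Math. Soc.
\textbf{81} (1981), 265--272.

\bibitem{clrs} J. M. Calabuig, S. Lajara, J. Rodr\'{\i}guez and E. A. S\'anchez-P\'erez,
\textit{Compactness in $L^1$ of a vector measure}, Studia Math. \textbf{225} (2014), 259--282.

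\bibitem{castillo-gonzalez} J. M. F. Castillo and M. Gonz\'alez, \textit{On the Dunford-Pettis
property in Banach spaces}, Acta Univ. Carolin. Math. Phys. \textbf{35} (1994), no.~2, 5--12.

\bibitem{cilia} R. Cilia, \textit{A remark on the Dunford-Pettis property in $L_1(\mu,X)$},
Proc. Amer. Math. Soc. \textbf{120} (1994), 183--184.

\bibitem{curbera} G. P. Curbera, \textit{Banach space properties of $L^1$ of a vector measure},
Proc. Amer. Math. Soc. \textbf{123} (1995), 3797--3806.

\bibitem{curbera-ricker} G. P. Curbera and W. J. Ricker, \textit{Abstract Ces\`aro spaces: Integral
representations}, J. Math. Anal. Appl. \textbf{441} (2016), 25--44; arXiv:1512.02760.

\bibitem{diestel} J. Diestel, \textit{A survey of results related to the Dunford-Pettis property},
Contemp. Math. \textbf{2} (1980), 15--60.

\bibitem{fjt} T. Figiel, W. B. Johnson and L. Tzafriri, \textit{On Banach lattices and spaces having
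local unconditional structure, with applications to Lorentz function spaces}, J. Approx. Theory
\textbf{13} (1975), 395--412.

\bibitem{kiwerski-tomaszewski} T. Kiwerski and J. Tomaszewski, \textit{Arithmetic, interpolation and
factorization of amalgams}, arXiv:2401.05526.

\bibitem{krein-petunin-semenov} S. G. Kre\u{\i}n, Ju. I. Petunin and E. M. Semenov,
\textit{Interpolation of Linear Operators}, Amer. Math. Soc., Providence, 1982.

\bibitem{lindenstrauss-rosenthal} J. Lindenstrauss and H. P. Rosenthal, \textit{The $\mathcal L_p$
spaces}, Israel J. Math. \textbf{7} (1969), 325--349.

\bibitem{okada-ricker-sanchez} S. Okada, W. J. Ricker and E. A. S\'anchez P\'erez, \textit{Optimal
Domain and Integral Extension of Operators Acting in Function Spaces}, Birkh\"auser, Basel, 2008.

\bibitem{randrianantoanina} N. Randrianantoanina, \textit{Some remarks on the Dunford-Pettis
property}, Rocky Mountain J. Math. \textbf{27} (1997), 1199--1213.

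\bibitem{rodriguez} J. Rodr\'{\i}guez, \textit{Dunford-Pettis type properties in $L_1$ of a vector
measure}, arXiv:2404.05419.

\bibitem{simons} S. Simons, \textit{A convergence theorem with boundary}, Pacific J. Math.
\textbf{40} (1972), 703--708.

\bibitem{talagrand1} M. Talagrand, \textit{La propri\'et\'e de Dunford-Pettis dans $C(K,E)$ et
$L^1(E)$}, Israel J. Math. \textbf{44} (1983), 317--321.

\bibitem{talagrand2} M. Talagrand, \textit{Weak Cauchy sequences in $L^1(E)$}, Amer. J. Math.
\textbf{106} (1984), 703--724.

\end{thebibliography}

\end{document}
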